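# Unitary reduction and the flexibility of invariant Bergman kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact group of positive dimension act on a polarized Kähler manifold, freely on the zero level of the moment map. We show that the invariant Kähler metric can be chosen, without changing the Kähler quotient, so that quantization commutes with reduction unitarily. Unitarity is exact on any prescribed finite set of levels and on infinitely many further levels, and holds modulo $O(p^{-\infty})$ in general. On a toric surface, no metric gives exact unitarity on a set of levels with $\sum 1/p=\infty$. We also determine all possible expansions of the invariant Bergman density of Ma and Zhang: the Riemann–Roch formula is the only constraint. In particular, constancy of its coefficients imposes no stability condition on the quotient.

## 0. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$, and let $L$ be a holomorphic line bundle on $X$. Let $G$ be a compact connected Lie group of dimension $n_0\ge1$ acting holomorphically on $(X,L)$. Fix a $G$-invariant metric $h_0$ on $L$ with positive curvature, and let $\mu$ be its moment map.

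We assume throughout that $P=\mu^{-1}(0)$ is non-empty and that $G$ acts freely on $P$. Then $X_G=P/G$ is a Kähler manifold of dimension $m=n-n_0$. It carries a positive line bundle $(L_G,h_G)$ with Kähler form $\omega_G$.

Guillemin and Sternberg [GS] proved that restriction to $P$ defines isomorphisms
$$\sigma_p:H^0(X,L^p)^G\longrightarrow H^0(X_G,L_G^p),\qquad p\ge1. \tag{0.1}$$
Both sides carry $L^2$ products, and their theorem does not compare them. Hall [H] asked under what conditions quantization commutes with reduction unitarily.

For a given metric, the leading obstruction is the variation of the volume of the orbits in $P$. It was identified by Flude [F], Paoletti [P], Charles [C], Ma and Zhang [MZ, Theorem 0.10], and Hall and Kirwin [HK]. After a correction by a weight or by half-forms, the map becomes unitary in the limit $p\to\infty$ [MZ], [HK]. The higher order defects were studied by Kirwin [K] and by Burns, Guillemin and Wang [BGW]. Exact unitarity is known in special situations, such as the adjoint action on $T^*G$ with half-forms [HL]. For toric manifolds the question has been studied at the infinite end of a Mabuchi ray [MNPW].

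Here we regard the metric on $X$ as the unknown. Let $\mathcal K$ be the set of smooth invariant positive metrics $h$ on $L$ which agree with $h_0$ to first order along $P$. All of them have the same zero level $P$ and the same quotient $(X_G,L_G,h_G)$. The $L^2$ product on $X$ is always that of $h^p$ and of the volume form of the curvature of $h$.

**Theorem 0.1.** *Let $S$ be a finite set and $S'$ an infinite set of positive integers, and let $\eta>0$. There is $h\in\mathcal K$, for which all orbits in $P$ have the same volume $v$, such that the maps $U_p=(2p)^{-n_0/4}v^{1/2}\sigma_p$ have the following properties.*

1. *$U_p$ is unitary for every $p\in S$ and for infinitely many $p\in S'$.*
2. *$\|U_p^*U_p-1\|=O(p^{-\infty})$.*
3. *$\|U_p^*U_p-1\|\le\eta$ for every $p\ge1$.*

In particular, the original map $\sigma_1$ can always be made a multiple of a unitary map. By the equivariant Moser theorem, one may equivalently keep the symplectic form and the action fixed, and change only the complex structure.

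The words "infinitely many" cannot be replaced by "all".

**Theorem 0.2.** *There is an example with $G=S^1$, $X$ the blow-up of $\mathbb P^1\times\mathbb P^1$ at a point, and $X_G=\mathbb P^1$, with the following property. For every invariant positive metric on $L$, the set of $p$ for which $\sigma_p$ is a multiple of a unitary map satisfies $\sum 1/p<\infty$.*

Our second subject is the invariant Bergman kernel $P_p^G$. Ma and Zhang integrate $P^G_p(x,x)$ over the directions normal to $P$ and obtain a function $\mathscr I_p$ on $X_G$. They prove [MZ, Corollary 0.4, Theorem 0.6] that
$$p^{-m}\mathscr I_p\sim\sum_{r\ge0}\Phi_rp^{-r},\qquad \Phi_0=1,\qquad \Phi_1=\frac{r^{X_G}}{8\pi}+\frac{3}{8\pi}\Delta_{X_G}\log\operatorname{vol}(Gy). \tag{0.2}$$
Here $r^{X_G}$ is the scalar curvature and $\Delta_{X_G}$ is the non-negative Laplacian. Each $\Phi_r$ depends on a finite jet of $h$ along $P$.

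In view of Donaldson's work [D], they suggested that (0.2) might be useful in the study of stability. The next result describes exactly what the expansion can be. Write $\chi(X_G,L_G^p)=\sum_r\chi_rp^{m-r}$, with $\chi_r=0$ for $r>m$.

**Theorem 0.3.** *Let $\Psi_1,\Psi_2,\dots$ be smooth real functions on $X_G$. There is $h\in\mathcal K$ with $\Phi_r=\Psi_r$ for all $r\geq1$ if and only if $\int_{X_G}\Psi_r\,dv_G=\chi_r$ for all $r\geq1$.*

**Corollary 0.4.** *There is always $h\in\mathcal K$ for which $\mathscr I_p$ is constant modulo $O(p^{-\infty})$.*

When $G$ is trivial, constancy of $\Phi_1$ alone means constant scalar curvature. On the other hand, every polarized manifold, with any positive metric, is the quotient of its product with $\mathbb P^1$. So Corollary 0.4 also applies to K-unstable quotients.

**Remark 0.5.** These are existence theorems for the metric. They do not characterize the given metrics for which $\sigma_p$ is unitary, and they do not cover singular quotients. We also do not prove that every set with $\sum1/p<\infty$ can be realized in Theorem 0.1.

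The proofs use perturbations at three scales. Shrinking the orbits in $P$ makes all levels semi-classical at once, and finitely many levels are then corrected by the inverse function theorem. The normal jets of the metric along $P$ control the asymptotic expansions. Finally, a perturbation at distance $p^{-1/2}$ from $P$ turns exact unitarity at a large level $p$ into an elliptic equation on $X_G$.

Section 1 describes $\mathcal K$ and constructs a model metric. Sections 2 and 3 treat finitely many levels and the formal problem. Theorems 0.1 and 0.2 are proved in Section 4, and Theorem 0.3 in Section 5.

**Notation.** We set $d^c=\frac{\sqrt{-1}}{4\pi}(\bar\partial-\partial)$. If $\Lambda$ is the trace with respect to a Kähler form, we write
$$\Box f=\Lambda\,dd^cf=\tfrac1{4\pi}\operatorname{div}\nabla f,\qquad (f,g)=\Lambda(df\wedge d^cg)=\tfrac1{4\pi}\langle\nabla f,\nabla g\rangle .$$
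A subscript $G$ refers to $X_G$. We fix an Ad-invariant scalar product on $\mathfrak g$, and $\zeta^X$ denotes the generator of $e^{s\zeta}$. All functions on $X$ are real and $G$-invariant. Finally,
$$\mathsf E[\varphi]=\Gamma(n_0/2)^{-1}\int_0^\infty\varphi(s)s^{n_0/2-1}e^{-s}ds,\qquad M_k=\mathsf E[s^k].$$

## 1. Metrics with a given reduction

In this section we describe a metric in $\mathcal K$ by a function on the stable set. We then construct metrics which have an explicit form on a large part of that set.

### 1.1. The stability function

We use the following facts from [GS]; see also [HK, §2]. The action extends to $G_{\mathbb C}$. The stable set $X^s=G_{\mathbb C}P$ is the complement of the common zeros of the invariant sections of the powers of $L$, so it does not depend on the metric. There is a holomorphic principal $G_{\mathbb C}$-bundle $\pi:X^s\to X_G$ with $L|_{X^s}=\pi^*L_G$, and $\sigma_p^{-1}=\pi^*$.

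We use the coordinates $x=e^{-\sqrt{-1}\xi}y$ on $X^s$, with $(y,\xi)\in P\times\mathfrak g$. Functions on $X_G$ are identified with their pull-backs.

For an invariant positive metric $h$, write $h=e^{-t}\pi^*h_G$ on $X^s$. Up to sign, $t$ is the stability function of [BGW]. It is proper, and the Kähler form of $h$ is
$$\omega=\pi^*\omega_G+dd^ct .$$
We denote its volume form by $dv_t$.

The metric belongs to $\mathcal K$ exactly when $t$ and $dt$ vanish on $P$, and we then write $t\in\mathcal K$. On each ray $r\mapsto e^{-\sqrt{-1}r\xi}y$, the function $t$ is strictly convex, and its derivative is a multiple of a component of the moment map. Hence $t>0$ off $P$. For the function $t_0$ of $h_0$, there are constants $0<c_1\le C_1$ with
$$c_1|\xi|-C_1\le t_0\le C_1|\xi|. \tag{1.1}$$

Along $P$, the bundle $TX$ is the orthogonal sum of $TP\cap JTP$ and the tangent bundle of the fibres of $\pi$. The form $dd^ct$ vanishes on the first summand and equals $\omega$ on the second. The normal bundle of $P$ is tangent to the fibres. Therefore, for $t\in\mathcal K$ and $f\in C^\infty(X_G)$,
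$$\begin{gathered}t=2\pi\operatorname{dist}(\cdot,P)^2+O(|\xi|^3),\qquad (t,t)=2t+O(|\xi|^3),\qquad (t,f)=O(|\xi|^2),\\ \Box t=n_0+O(|\xi|),\qquad \Box f=\Box_Gf+O(|\xi|).\end{gathered} \tag{1.2}$$

Put $V_p=H^0(X_G,L_G^p)$. For $\sigma\in V_p$, let $|\sigma|$ and $\|\sigma\|$ be its pointwise and $L^2$ norms on $X_G$. The corresponding invariant section has squared norm $\int_X|\sigma|^2e^{-pt}dv_t$. We shall use the standard bound
$$\sup|\sigma|^2\le Cp^m\|\sigma\|^2. \tag{1.3}$$

### 1.2. A metric with small orbits

Let $\theta$ be the connection form on $P\to X_G$ with kernel $TP\cap JTP$.

**Proposition 1.1.** *There is $c>0$ such that, for every small $\varepsilon>0$, there is $t_\varepsilon\in\mathcal K$ with the following properties. Set $\nu=\varepsilon\xi$. On $\{|\nu|\le c\}$,*
$$t_\varepsilon=\frac{2\pi|\nu|^2}{\varepsilon},\qquad \omega=\pi^*\omega_G+d\langle\nu,\theta\rangle,\qquad (t_\varepsilon,t_\varepsilon)=2t_\varepsilon,\qquad (t_\varepsilon,f)=0 \tag{1.4}$$
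*for all $f\in C^\infty(X_G)$. Outside this set, $t_\varepsilon\ge2\pi c^2/\varepsilon$. Every orbit in $P$ has volume $v=\varepsilon^{n_0/2}\operatorname{vol}(G)$.*

The form in (1.4) is the classical minimal coupling form.

*Proof.* Put $\tau=2\pi\varepsilon|\xi|^2$. We first check that $d^c\tau=\langle\nu,\theta\rangle$.

Both sides vanish on the image of $TP\cap JTP$ under $e^{-\sqrt{-1}\xi}$, which is a $J$-invariant complement to the fibre. For $\zeta\in\mathfrak g$, write
$$e^{\sqrt{-1}s\zeta}e^{-\sqrt{-1}\xi}=e^{-\sqrt{-1}\xi(s)}k(s),\qquad k(s)\in G.$$
Differentiate at $s=0$, left-translate to the identity, and pair with $\xi$. This gives
$$\langle\xi'(0),\xi\rangle=-\langle\zeta,\xi\rangle,\qquad \langle k'(0),\xi\rangle=0.$$
So both sides equal $\langle\nu,\zeta\rangle$ on $\zeta^X$, and both vanish on $J\zeta^X$.

In the coordinates $(y,\nu)$, the $(1,1)$-form $\pi^*\omega_G+dd^c\tau$ is thus independent of $\varepsilon$. It is non-degenerate on $\{|\nu|\le c_0\}$ for some $c_0>0$. It is positive along $P$, where $|\zeta^X|^2=\varepsilon|\zeta|^2$. Hence it is positive on $\{|\nu|\le c_0\}$, and the orbits in $P$ have the stated volume.

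Since $i_{\zeta^X}\omega=-d\langle\nu,\zeta\rangle$, the gradient of $|\nu|^2/2$ at $x$ is $-J\zeta^X$ with $\zeta=\nu(x)$. It is tangent to the fibre, and its squared norm is $\varepsilon|\nu|^2$. This gives the last two identities in (1.4) for $\tau$.

It remains to glue $\tau$ to $t_0$. Shrink $c_0$ so that $4\pi c_0\le c_1$, and set
$$A=\frac{c_0c_1}{4\varepsilon},\qquad c=\frac{c_0c_1}{8C_1}.$$
For small $\varepsilon$, (1.1) shows that $t_0-A\le\tau-2$ on $\{|\nu|\le c\}$, and that $t_0-A\ge\tau+2$ near $\{|\nu|=c_0\}$. Define $t_\varepsilon$ as a regularized maximum [De, I.5.18] of $\tau$ and $t_0-A$ on $\{|\nu|\le c_0\}$, and as $t_0-A$ elsewhere. Then $t_\varepsilon\in\mathcal K$. The lower bound follows because $t_\varepsilon$ increases along rays. ∎

On $\{|\nu|\le c\}$, the form $\omega$ is independent of $\varepsilon$ in the coordinates $(y,\nu)$. Hence, uniformly in $\varepsilon$,
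$$\Box t_\varepsilon=n_0+O(|\nu|),\qquad\Box f=\Box_Gf+O(|\nu|),\qquad dv_{t_\varepsilon}=(1+O(|\nu|))\,dv_G\,d\theta\,d\nu, \tag{1.5}$$
where $d\theta$ is the Riemannian measure of $G$.

Set $\gamma_q=(2q)^{-n_0/2}v$. Uniformly for $p\ge1$, real $q\ge p/2$ and $\sigma\in V_p$, we have
$$\int_X|\sigma|^2e^{-qt_\varepsilon}dv_{t_\varepsilon}=\gamma_q\big(1+O(\sqrt\varepsilon)\big)\|\sigma\|^2. \tag{1.6}$$
Indeed, the part $|\nu|\le c$ is a Gaussian integral by (1.5). By (1.3), the remaining part is at most $Cp^me^{-2\pi qc^2/\varepsilon}\|\sigma\|^2$, since the total volume of $X$ is fixed.

## 2. Unitarity at finitely many levels

We now correct the model metric at the levels in $S$. We also obtain a transversality property, which allows these corrections to survive the later steps.

Let $\operatorname{Herm}_p$ be the space of Hermitian forms on $V_p$. Define $H_p(t),H_p^G\in\operatorname{Herm}_p$ by
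$$H_p(t)(\sigma)=\gamma_p^{-1}\int_X|\sigma|^2e^{-pt}dv_t,\qquad H^G_p(\sigma)=\|\sigma\|^2 .$$
Thus $U_p$ is unitary exactly when $H_p(t)=H_p^G$. The map $t\mapsto H_p(t)$ is continuously differentiable for the $C^2$ topology.

Let $\mathcal F_p$ be the real span of the functions $|\sigma|^2$ with $\sigma\in V_p$. By polarization, $\mathcal F_p$ is the dual space of $\operatorname{Herm}_p$. In particular, every element of $\operatorname{Herm}_p$ has the form
$$T_p(g):\sigma\mapsto\int_{X_G}|\sigma|^2g\,dv_G,\qquad g\in C^\infty(X_G).$$

Let $\mathcal A$ be the space of smooth invariant functions with compact support in $X^s\setminus P$.

**Definition 2.1.** Let $S$ be finite. We call $t\in\mathcal K$ *$S$-regular* if $H_p(t)=H_p^G$ for $p\in S$, and the derivative of $(H_p)_{p\in S}$ at $t$ maps $\mathcal A$ onto $\bigoplus_{p\in S}\operatorname{Herm}_p$.

The implicit function theorem gives the following stability property.

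(R) *If $t$ is $S$-regular, there is a finite-dimensional subspace $E\subset\mathcal A$ such that, for every $t'\in\mathcal K$ close to $t$ in $C^2$, the function $t'+a$ is $S$-regular for some $a\in E$. Moreover, $a\to0$ as $t'\to t$.*

**Proposition 2.2.** *For small $\varepsilon$, there is $\delta\in\mathcal A$ such that $t_\varepsilon+\delta$ is $S$-regular and*
$$|\delta|\le C\sqrt\varepsilon\,t_\varepsilon,\qquad |dd^c\delta|_\omega\le C\sqrt\varepsilon .$$

*Proof.* Write $t=t_\varepsilon$. Consider $\delta=\psi\,\chi(t)$, with $\psi\in C^\infty(X_G)$ and $\chi\in C_c^\infty(0,\infty)$ independent of $\varepsilon$. On its support, $|\nu|=O(\sqrt\varepsilon)$. We have
$$dd^c\delta=\psi\chi'\,dd^ct+\psi\chi''\,dt\wedge d^ct+\chi'\,(d\psi\wedge d^ct+dt\wedge d^c\psi)+\chi\,dd^c\psi. \tag{2.1}$$
The norm of a semipositive form is bounded by its trace. So (1.4) and (1.5) bound $|dd^c\delta|_\omega$ uniformly in $\varepsilon$.

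Pair the derivative of $H_p$ in the direction $\delta$ with $f\in\mathcal F_p$. After integration by parts, the result is
$$\gamma_p^{-1}\int_X\delta\,(\Box-p)(fe^{-pt})\,dv_t .$$
By (1.4) and (1.5), as $\varepsilon\to0$ this converges to
$$\frac{p^{n_0/2}}{\Gamma(n_0/2)}\int_{X_G}\int_0^\infty\psi\chi(t)\big[\Box_Gf+p(2pt-n_0-1)f\big]t^{n_0/2-1}e^{-pt}\,dt\,dv_G. \tag{2.2}$$

Suppose that $(f_p)_{p\in S}$ annihilates all these limits. Then
$$\sum_{p\in S}p^{n_0/2}\big[\Box_Gf_p+p(2pt-n_0-1)f_p\big]e^{-pt}=0\qquad\text{for all }t>0.$$
The functions $e^{-pt}$ and $te^{-pt}$, for $p\in S$, are linearly independent. Hence every $f_p$ vanishes.

We can therefore choose $\delta_j=\psi_j\chi_j(t)$, $1\le j\le N$, whose limits (2.2) form a basis of $\bigoplus_{p\in S}\operatorname{Herm}_p$. For $a\in\mathbb R^N$, put
$$\Theta_\varepsilon(a)=\Big(H_p\big(t+\textstyle\sum_ja_j\delta_j\big)-H_p^G\Big)_{p\in S}.$$
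On a fixed small ball, the perturbed forms are positive and the second derivatives of $\Theta_\varepsilon$ are uniformly bounded. The derivative $d\Theta_\varepsilon(0)$ converges to an isomorphism. By (1.6), $\Theta_\varepsilon(0)=O(\sqrt\varepsilon)$.

It follows that $\Theta_\varepsilon$ has a zero $a=O(\sqrt\varepsilon)$ at which its derivative is invertible. ∎

## 3. Unitarity to all orders

In this section we compute how a change of the normal jets of $t$ affects the comparison of norms, and we remove all terms of the expansion.

Let $t\in\mathcal K$. Let $\vartheta\ge0$ be a smooth compactly supported function on $[0,\infty)$ which equals $1$ near $0$. Define $w_p\in C^\infty(X_G)$ by
$$w_p\,dv_G=\pi_*\big(\vartheta(t)e^{-pt}dv_t\big).$$
Laplace's method on the fibres, as in [HK], [K] and [BGW], gives an expansion in $C^\infty(X_G)$:
$$w_p\sim(2p)^{-n_0/2}\sum_{r\ge0}b_rp^{-r},\qquad b_0=\operatorname{vol}(Gy). \tag{3.1}$$
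Each $b_r$ depends only on a finite jet of $t$ along $P$, and not on $\vartheta$. For the normalized fibre measures, the expectation of $\varphi(pt)$ tends to $\mathsf E[\varphi]$.

We call $t$ *flat* if $b_0=v$ and $b_r=0$ for $r\ge1$. By (1.3), a flat $t$ satisfies assertion 2 of Theorem 0.1.

**Lemma 3.1.** *Let $k\ge2$ and $\psi\in C^\infty(X_G)$. Suppose that $t'\in\mathcal K$ equals $t+\psi t^k$ near $P$. Then, in $C^\infty(X_G)$,*
$$w_p'/w_p=1+(2k-1)M_k\,\psi\,p^{1-k}+O(p^{-k}). \tag{3.2}$$

*Proof.* Put $s=pt$ and use the scale $|\xi|\asymp p^{-1/2}$. By (1.2) and (2.1),
$$\frac{e^{-pt'}dv_{t'}}{e^{-pt}dv_t}=1+p^{1-k}\psi\big(-s^k+k(n_0+2k-2)s^{k-1}\big)+O(p^{1/2-k}). \tag{3.3}$$
Here the terms quadratic in $\psi$ are $O(p^{2-2k})$, and $2-2k\le-k$. Now take expectations and use $2M_k=(n_0+2k-2)M_{k-1}$. By (3.1), only integral powers of $p$ occur in $w_p'/w_p$. ∎

We shall use Borel summation in the following form. The function $\psi t^k\vartheta(t/\rho)$ tends to $0$ in $C^{2k-1}(X)$ as $\rho\to0$. So we may perform the modifications of Lemma 3.1 successively for $k=2,3,\dots$, making the $k$-th increment as small as we wish in $C^{2k-1}$. The resulting functions converge in $C^\infty$ to an element of $\mathcal K$, and each finite jet along $P$ is eventually constant.

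**Proposition 3.2.** *If $t$ is $S$-regular and $b_0=v$, then there are flat $S$-regular functions arbitrarily close to $t$ in $C^2$.*

*Proof.* By (3.2), the $k$-th modification leaves $b_0,\dots,b_{k-2}$ unchanged, and $\psi$ can be chosen to cancel $b_{k-1}$. Borel summation gives flat functions arbitrarily close to $t$. Now apply (R), which does not change the jets along $P$. ∎

## 4. Unitarity at infinitely many levels

We add one large level at a time. The part of $H_p(t)$ that comes from a neighbourhood of the unstable set need not have a smooth density on $X_G$, so we first replace it by a smooth one. We then solve the elliptic equation and prove Theorems 0.1 and 0.2.

### 4.1. Smoothing a measure

**Lemma 4.1.** *There is $C_*>0$ with the following property. For every finite positive measure $\lambda$ on $X_G$ and every $p\ge1$, there is $g\in C^\infty(X_G)$ such that*
$$T_p(g)(\sigma)=\int|\sigma|^2d\lambda\quad(\sigma\in V_p),\qquad \|g\|_{C^k}\le C_k\,p^ke^{C_*p}\lambda(X_G)\quad(k\geq0).$$
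*The constants $C_k$ do not depend on $p$ or $\lambda$.*

*Proof.* An element $f\in\mathcal F_p$ is the restriction to the diagonal of a holomorphic section $F$ of $L_G^p\boxtimes\overline{L_G^p}$ on $X_G\times\overline{X_G}$.

The diagonal is maximally totally real, hence not pluripolar. The Bernstein–Walsh inequality [GZ] therefore gives $\sup|F|\le e^{Cp}\|f\|_\infty$. By the Cauchy estimates on balls of radius $1/p$,
$$\|f\|_{C^k}\le C_kp^ke^{Cp}\|f\|_\infty .$$
Taking $k=1$, we see that $|f|\ge\frac12\|f\|_\infty$ on a ball of radius $e^{-C'p}$. Thus $\|f\|_\infty\le e^{C''p}\|f\|_{L^2}$.

Let $g\in\mathcal F_p$ represent the functional $f\mapsto\int f\,d\lambda$ for the $L^2$ product. Then $\|g\|_{L^2}^2\le\lambda(X_G)\|g\|_\infty$. Hence $\|g\|_\infty\le e^{2C''p}\lambda(X_G)$, and the lemma follows. ∎

### 4.2. An elliptic equation on the quotient

Integration by parts gives
$$\mathsf E[-\chi+n_0\chi'+2s\chi'']=\mathsf E[(2s-n_0-1)\chi],\qquad \chi\in C_c^\infty(1,2).$$
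Fix $\chi$ for which this number equals $1$ and $\mathsf E[\chi]=-1$.

Let $t$ be flat. For $\psi\in C^\infty(X_G)$, put $\delta_{p,\psi}=p^{-1}\psi\,\chi(pt)\in\mathcal A$. Define $N_p(\psi)$ by
$$N_p(\psi)\,dv_G=\gamma_p^{-1}\pi_*\big(e^{-p(t+\delta_{p,\psi})}dv_{t+\delta_{p,\psi}}-e^{-pt}dv_t\big). \tag{4.1}$$
Set $\hbar=p^{-1/2}$, and let $\|\cdot\|_k$ be the $C^{k,1/2}$ norm on $X_G$ for the metric $\hbar^{-2}g^{TX_G}$.

**Lemma 4.2.** *For large $p$ and $\|e\|_0$ small, independently of $p$, the equation $N_p(\psi)=e$ has a unique solution with $\|\psi\|_2$ small. It depends in a $C^1$ way on $e$, and it is smooth if $e$ is smooth. The linearization at $\psi$ is elliptic and invertible. If $e=O(p^{-\infty})$ in $C^\infty$, then so is $\psi$, and the same holds for first derivatives with respect to a parameter.*

*Proof.* Substitute $\xi=\hbar\zeta$ in (4.1). The function $s=pt$ and the coefficients of the forms $dt/\hbar$ and $d^ct/\hbar$ extend smoothly to $\hbar=0$. The support of $\chi(s)$ stays in a compact set of $\zeta$. By (2.1),
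$$N_p(\psi)=F(\hbar,x,\psi,\hbar\nabla\psi,\hbar^2\nabla^2\psi),$$
where $F$ is smooth down to $\hbar=0$ and vanishes on the zero jet.

The linear part of the integrand is $(\Box-p)\delta_{p,\psi}$. By (1.2), it equals
$$(-\chi+n_0\chi'+2s\chi'')\psi+\chi\,\hbar^2\Box_G\psi,$$
up to $O(\hbar)$ times the scaled jet of $\psi$. Our choice of $\chi$ therefore gives
$$N_p(\psi)=(1-\hbar^2\Box_G)\psi+R_p(\psi),\qquad R_p(0)=0.$$
On the ball of radius $\rho\le1$ for $\|\cdot\|_{k+2}$, the map $R_p$ is Lipschitz into $\|\cdot\|_k$, with constant $C_k(\hbar+\rho)$.

The metrics $\hbar^{-2}g^{TX_G}$ have uniformly bounded geometry. By the maximum principle and the interior Schauder estimates, the inverse of $1-\hbar^2\Box_G$ is bounded from $\|\cdot\|_k$ to $\|\cdot\|_{k+2}$, uniformly in $\hbar$.

The contraction principle with $k=0$ gives existence, uniqueness, $C^1$ dependence and invertibility. Smoothness follows from elliptic regularity. For each $k$, the same argument gives $\|\psi\|_{k+2}\le C_k\|e\|_k$ once $p$ is large and $\|e\|_k$ is small. It gives the corresponding bound for the linearized equation as well. This proves the last assertion. ∎

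**Proposition 4.3.** *Let $t$ be flat and $S$-regular. For all large $p$, there is $\delta_p\in\mathcal A$ such that $t+\delta_p$ is $(S\cup\{p\})$-regular, and $\delta_p\to0$ in $C^\infty(X)$.*

*Proof.* Choose $E\subset\mathcal A$ which the derivative of $(H_q)_{q\in S}$ maps isomorphically onto $\bigoplus_{q\in S}\operatorname{Herm}_q$. Let $a$ range over a small ball in $E$.

Choose $T>C_*$, and take the cutoff $0\le\vartheta\le1$ equal to $1$ on $[0,T]$. The measure $\pi_*(e^{-p(t+a)}dv_{t+a})$ is the sum of three terms.

- The first is $w_p\,dv_G$. Since $t$ is flat, $\gamma_p^{-1}w_p=1+O(p^{-\infty})$.
- The second is $\pi_*(e^{-p(t+a)}dv_{t+a}-e^{-pt}dv_t)$. The integrand is supported in a fixed compact subset of $X^s\setminus P$. So this term has a smooth density, which is $O(p^{-\infty})$ together with its derivative in $a$.
- The third is $\pi_*((1-\vartheta(t))e^{-pt}dv_t)$. It is independent of $a$ and has mass $O(e^{-pT})$. By Lemma 4.1, it defines the same form on $V_p$ as a smooth density which is $O(p^{-\infty})$.

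Consequently,
$$H_p(t+a)=T_p\big(1+e_p(a)\big),$$
where $e_p(a)$ and its derivative in $a$ are $O(p^{-\infty})$ in $C^\infty(X_G)$.

For large $p$, the supports of $\delta_{p,\psi}$ and $a$ are disjoint. Hence
$$H_p(t+a+\delta_{p,\psi})=T_p\big(1+e_p(a)+N_p(\psi)\big). \tag{4.2}$$
Let $\psi_p(a)$ solve $N_p(\psi)=-e_p(a)$, and put $t_{p,a}=t+a+\delta_{p,\psi_p(a)}$. Then $H_p(t_{p,a})=H_p^G$ for every $a$.

By Lemma 4.2, the map $a\mapsto(H_q(t_{p,a}))_{q\in S}$ converges in $C^1$ to $a\mapsto(H_q(t+a))_{q\in S}$. So it takes the value $(H^G_q)_{q\in S}$ at a point $a_p\to0$ where its derivative is invertible. Set $\delta_p=t_{p,a_p}-t$.

It remains to check surjectivity. In (4.2), the variations of $\psi$ map onto $\operatorname{Herm}_p$, because the linearization of $N_p$ is invertible and $T_p$ is onto. The variations of $t_{p,a}$ with respect to $a$ leave $H_p$ fixed and map onto $\bigoplus_{q\in S}\operatorname{Herm}_q$. All these variations lie in $\mathcal A$. ∎

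### 4.3. Proof of Theorem 0.1

Fix $\eta'>0$ small, and then $\varepsilon$ small. The function given by Proposition 2.2 equals $t_\varepsilon$ near $P$, so it has $b_0=v$. By Proposition 3.2, we may replace it by a flat $S$-regular function.

Apply Proposition 4.3 repeatedly, with levels $p_1<p_2<\cdots$ in $S'$. Choose $p_j$ so large that the $j$-th correction is as small as we wish in $C^{j+2}$. The corrections are then summable in $C^\infty$, and they vanish near $P$.

The limit $t$ lies in $\mathcal K$ and is flat. By continuity, $H_p(t)=H_p^G$ for $p\in S\cup\{p_1,p_2,\dots\}$. This proves assertions 1 and 2.

All corrections made after Proposition 2.2 are arbitrarily small in $C^2$ and vanish to second order on $P$. We can therefore arrange that
$$|t-t_\varepsilon|\le\eta't_\varepsilon,\qquad(1-\eta')\omega_\varepsilon\le\omega\le(1+\eta')\omega_\varepsilon ,$$
where $\omega_\varepsilon$ is the Kähler form of $t_\varepsilon$. Applying (1.6) with $q=(1\pm\eta')p$, we find
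$$H_p(t)(\sigma)=\big(1+O(\eta')+O(\sqrt\varepsilon)\big)\|\sigma\|^2$$
uniformly in $p\ge1$. This proves assertion 3. ∎

### 4.4. Proof of Theorem 0.2

For a non-zero section $s$ of a line bundle, let $\operatorname{lct}(s)$ be the supremum of the numbers $c$ such that $|s|^{-2c}$ is integrable.

**Proposition 4.4.** *Suppose that, for some invariant positive metric, $\sigma_p$ is a multiple of a unitary map on a set of levels with $\sum1/p=\infty$. Then any non-zero $s_1,s_2\in H^0(X,L)^G$ satisfy*
$$\min\{\operatorname{lct}(s_1),\operatorname{lct}(\sigma_1s_2)\}=\min\{\operatorname{lct}(s_2),\operatorname{lct}(\sigma_1s_1)\}. \tag{4.3}$$

*Proof.* Normalize so that $|s_i|\le1$, and put
$$Z_i(z)=\int_X|s_i|^{2z}dv,\qquad Z_i^G(z)=\int_{X_G}|\sigma_1s_i|^{2z}dv_G .$$
Apply the hypothesis to the sections $s_i^p$. It shows that $Z_1Z_2^G-Z_2Z_1^G$ vanishes at the given levels. This function is holomorphic and bounded on $\operatorname{Re}z>0$, so it is identically zero by the Blaschke condition.

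The products $Z_1Z_2^G$ and $Z_2Z_1^G$ are Laplace transforms of finite positive measures on $[0,\infty)$. These measures must coincide, and so must their abscissae of convergence. This is (4.3). ∎

Let $(X,L)$ be the toric surface of the Delzant polygon
$$0\le x\le2,\qquad -2\le y\le2,\qquad x+y\ge-1 .$$
It is the blow-up of $\mathbb P^1\times\mathbb P^1$ at a point. Let $S^1$ act with moment coordinate $y$. The action is free on the zero level, and the quotient is $(\mathbb P^1,\mathcal O(2))$.

Let $s_1$ and $s_2$ be the monomials of the lattice points $(2,0)$ and $(0,0)$. Their multiplicities along the toric divisors are the values of
$$(x,\ 2-x,\ 2+y,\ 2-y,\ x+y+1),$$
namely $(2,0,2,2,3)$ and $(0,2,2,2,1)$. Hence $\operatorname{lct}(s_1)=1/3$ and $\operatorname{lct}(s_2)=1/2$. On the quotient, both sections have a double zero, and threshold $1/2$.

Thus (4.3) fails, and Theorem 0.2 follows. ∎

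## 5. Prescribing the invariant Bergman density

We first prescribe $\Phi_1$ through the volume of the orbits. We then show that the normal jet of order $2k$ acts on $\Phi_k$ through an elliptic operator.

### 5.1. The volume of the orbits

**Lemma 5.1.** *For every $\beta\in C^\infty(X_G)$, there is $t\in\mathcal K$ equal to $e^\beta t_0$ near $P$. Its orbit volumes in $P$ are those of $t_0$ multiplied by $e^{n_0\beta/2}$.*

*Proof.* Let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\rho>0$, put
$$t=\lambda t_0,\qquad \lambda=\exp\big(\beta\,\varphi(\rho\log t_0)\big).$$
Then $t=t_0$ outside $\{t_0\le e^{-1/\rho}\}$. On this set, since $|dt_0|^2=O(t_0)$,
$$\omega=(1-\lambda)\pi^*\omega_G+\lambda\omega_0+O(\rho)+O(\sqrt{t_0}),$$
where $\omega_0$ is the Kähler form of $t_0$.

Along $P$ we have $0\le\pi^*\omega_G\le\omega_0$, so the main term is at least $\min(1,\lambda)\,\omega_0$ there. Thus $\omega>0$ for small $\rho$. Along $P$, the metric on the fibres is multiplied by $e^\beta$. ∎

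### 5.2. Variation of the higher coefficients

Let $\Pi$ be the nearest-point projection from a tubular neighbourhood of $P$ onto $P$, followed by $P\to X_G$. The definition of $\mathscr I_p$ in [MZ] reads
$$\mathscr I_p\,dv_G=\Pi_*\big(P_p^G(x,x)\,dv_t\big)+O(p^{-\infty}).$$
Note that $\Pi$ depends on the metric, while $\pi$ does not. The two maps agree to first order along $P$.

In this subsection, $k\ge2$, and $t,t'\in\mathcal K$ satisfy $t'=t+\psi t^k$ near $P$. Primes denote the objects attached to $t'$.

**Lemma 5.2.** *For $f\in C^\infty(X_G)$,*
$$f\circ\Pi'-f\circ\Pi=\tfrac12t^k(\psi,f)_G+\psi\,Q(df)+O(|\xi|^{2k+1}).$$
*Here $Q(df)$ is linear in $df$, homogeneous of degree $2k$ in $\xi$, and independent of $\psi$.*

*Proof.* Put $u=2\pi\operatorname{dist}(\cdot,P)^2$ and $F=f\circ\Pi$. They satisfy
$$(u,u)=2u,\qquad(u,F)=0. \tag{5.1}$$
Along $P$, the gradient of $F$ lies in $TP\cap JTP$. The operator $(u,\cdot)$ multiplies a leading Taylor term of degree $j$ in $\xi$ by $j$.

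The form $\alpha=dd^c(\psi t^k)$ is $O(|\xi|^{2k-2})$. Writing $\alpha[a,b]=\frac1{4\pi}\alpha(\nabla a,J\nabla b)$, we have
$$(a,b)'=(a,b)-\alpha[a,b]+O(|\alpha|^2|da||db|).$$
From (1.2) and (2.1), modulo $O(|\xi|^{2k+1})$,
$$\alpha[u,u]=2k(2k-1)\psi t^k,\qquad \alpha[u,F]=2kt^k(\psi,f)_G+\psi\,Q_1(df).$$
Here and below, $Q_i$ has the properties stated for $Q$.

Put $\dot u=u'-u$ and $\dot F=F'-F$. Then $\dot u=O(|\xi|^3)$ and $\dot F=O(|\xi|)$. Subtract (5.1) from the same equations for $t'$, and compare Taylor terms. No term of degree less than $2k$ can occur in $\dot u$ or $\dot F$.

In degree $2k$, the first equation gives $(4k-2)\dot u=\alpha[u,u]$. Hence $\dot u=k\psi t^k+O(|\xi|^{2k+1})$. In the same degree, the second equation gives
$$2k\dot F=\alpha[u,F]-(\dot u,F)=kt^k(\psi,f)_G+\psi\,Q_2(df).\qquad∎$$

**Proposition 5.3.** *We have $\Phi_r'=\Phi_r$ for $r<k$. There is a real vector field $Y$ on $X_G$, independent of $\psi$, such that for all $f\in C^\infty(X_G)$,*
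$$\int_{X_G}f\,(\Phi_k'-\Phi_k)\,dv_G=\int_{X_G}\psi\,\Big(-\big(2k-\tfrac12\big)M_k\,\Box_Gf+Yf\Big)\,dv_G. \tag{5.2}$$
*Consequently, $\Phi_k'-\Phi_k$ can be any smooth function with integral zero.*

*Proof.* We have $P_p^G(x,x)=e^{-pt}\rho_p$. Here $\rho_p=\sum_i|\sigma_i|^2$ for a basis of $V_p$ which is orthonormal for the product coming from $X$. By (1.3), this product agrees with $T_p(w_p)$ up to a relative error $O(p^{-\infty})$.

Thus $\beta_p=p^{-m}\rho_pw_p$ is, modulo $O(p^{-\infty})$, the normalized Bergman density of $L_G^p$ twisted by the trivial line bundle with metric $w_p$. Its expansion is uniform for twisting metrics that are bounded in $C^\infty$ and bounded below, up to a constant factor [DLM]. It reads
$$\beta_p=1+p^{-1}\Big(\frac{r^{X_G}}{8\pi}-\Box_G\log w_p\Big)+\cdots,$$
and its coefficients are polynomials in derivatives of $\log w_p$ and of the curvature. By (3.2),
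$$\beta_p'-\beta_p=-(2k-1)M_k\,(\Box_G\psi)\,p^{-k}+O(p^{-k-1}). \tag{5.3}$$

Take $\vartheta$ with small support, and put $\lambda_p=w_p^{-1}\vartheta(t)e^{-pt}dv_t$. Then $\pi_*\lambda_p=dv_G$, and
$$p^{-m}\int f\mathscr I_p\,dv_G=\int f\beta_p\,dv_G+\int_X(f\circ\Pi-f\circ\pi)\,\beta_p\,d\lambda_p+O(p^{-\infty}). \tag{5.4}$$
The function $f\circ\Pi-f\circ\pi$ is $O(|\xi|^2)$, and its quadratic part is linear in $df$.

Passing from $t$ to $t'$ affects the last integral in (5.4) in three ways.

- The change of $\beta_p$ contributes $O(p^{-k-1})$.
- By (3.2) and (3.3), $\lambda_p$ is multiplied by $1+p^{1-k}\psi\,q(pt)+O(p^{1/2-k})$, for a polynomial $q$. This contributes $p^{-k}\int\psi\,Y_1f\,dv_G+o(p^{-k})$, for a vector field $Y_1$.
- By Lemma 5.2, the change of $\Pi$ contributes $p^{-k}\int\big(\tfrac12M_k(\psi,f)_G+\psi\,Y_2f\big)dv_G+o(p^{-k})$, for a vector field $Y_2$.

Together with (5.3), this proves the first two assertions, with $Y=Y_1+Y_2$.

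The operator applied to $f$ in (5.2) is elliptic and has no term of order zero. Since $X_G$ is connected, its kernel consists of the constants, by the strong maximum principle. Its adjoint is $\psi\mapsto\Phi_k'-\Phi_k$. By the Fredholm alternative, the image of the adjoint is the space of smooth functions with integral zero. ∎

### 5.3. Proof of Theorem 0.3

We have $\int\mathscr I_p\,dv_G=\dim V_p+O(p^{-\infty})$. Hence $\int\Phi_r\,dv_G=\chi_r$ for every metric in $\mathcal K$, and the condition is necessary.

Conversely, suppose that it holds. By (0.2) and Lemma 5.1, the equation $\Phi_1=\Psi_1$ is a Poisson equation for $\beta$. Its right side has integral zero, so it has a solution.

Now let $k\ge2$, and suppose that $\Phi_r=\Psi_r$ for $r<k$. The function $\Psi_k-\Phi_k$ has integral zero. By Proposition 5.3, we can achieve $\Phi_k=\Psi_k$ without changing the earlier coefficients.

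The Borel summation of Section 3 gives a limit in $\mathcal K$. Each $\Phi_r$ depends on a finite jet along $P$, so this limit has all the required coefficients. ∎

Corollary 0.4 is the case $\Psi_r=\chi_r/\operatorname{vol}(X_G)$.
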